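\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Actions of homeomorphism groups without Smith theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed $n$-manifold whose admissible covers are trivial, and let $\Homeo_0(M)$ act nontrivially on a closed manifold of dimension $n+k<2n$. Assuming that $\Homeo_0(M)$ contains a free element of prime order $p$, Chen proved that either the action is a product, or $M$ is an $\FF_p$-homology sphere and the global fixed set is an $\FF_p$-homology manifold of dimension $k-1$. We give a short proof, based on the observation that the fixed set of a point stabilizer is a retract. The proof needs no element of finite order and works over $\ZZ$. It also settles Chen's conjecture on simply connected $M$.
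\end{abstract}

\maketitle

\section{Introduction}
Throughout, $M$ and $N$ are closed, connected topological manifolds with
\[
\dim M=n,\qquad \dim N=n+k<2n.
\]
We write $\Homeo_0(M)$ for the identity component of the homeomorphism group of $M$, and we consider homomorphisms
\[
\rho:\Homeo_0(M)\to\Homeo(N).
\]
By the orbit classification theorem of Chen and Mann \cite{CM}, each orbit in this range of dimensions is a point or an injectively mapped cover of $M$. What remains to be understood is how the other orbits can close up along the set $F$ of global fixed points.

\para{Earlier results}
Suppose that the admissible covers of $M$ are trivial (Definition \ref{admissible}), as happens when $M$ is simply connected or a Lie group. The following are due to Chen \cite{Chen}.
\begin{itemize}
\item If $\Homeo_0(M)$ contains an element of prime order $p$ acting freely on $M$, then a nontrivial action is a product, or else $M$ is an $\FF_p$-homology sphere and $F$ is a finite union of $(k-1)$-dimensional $\FF_p$-homology manifolds \cite[Theorem 1.2]{Chen}.
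\item Every nontrivial action of $\Homeo_0(S^n)$ comes from a generalized coning-off construction \cite[Theorem 1.4]{Chen}.
\end{itemize}
Both proofs use local Smith theory to show that $F$ is a homology manifold. We know of no other proof of either result.

\para{Two examples}
\begin{itemize}
\item \textbf{Products:} the group acts on $M\times K$ through the first factor, and $F$ is empty.
\item \textbf{Coning off:} collapse $S^n\times\{x\}$ to a point in $S^n\times D^k$ for every $x\in\partial D^k$. This gives an action of $\Homeo_0(S^n)$ on $S^{n+k}$ with $F=S^{k-1}$.
\end{itemize}
In the second example $N$ retracts onto a copy of $D^k$, namely the fixed set of the stabilizer of a point of $S^n$. Such a retraction exists in general, and it can take the place of Smith theory. This gives Chen's first theorem with one hypothesis fewer.

\begin{thm}\label{main}
Suppose that the admissible covers of $M$ are trivial and that $\rho$ is nontrivial.
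\begin{enumerate}
\item If $F=\emptyset$, then $N\cong M\times K$ for a $k$-dimensional $\ZZ$-homology manifold $K$, with the standard action on $M$ and the trivial action on $K$.
\item If $F\neq\emptyset$, let $L$ be $\ZZ$ or $\FF_p$ for any prime $p$. Then $M$ is an $L$-homology sphere, and $F$ has finitely many components, each an $L$-homology manifold of dimension $k-1$.
\end{enumerate}
\end{thm}

\begin{rem}
Chen asks whether the element of order $p$ is needed, and whether case (2) can occur when $M$ is not a $\ZZ$-homology sphere. The answer to both questions is no.
\end{rem}

The same computation, together with the Poincar\'e conjecture for the last assertion, gives the following.

\begin{thm}\label{main2}
Under the hypotheses of Theorem \ref{main}, there is a compact $k$-dimensional $\ZZ$-homology manifold $Q$ with boundary $F$ such that $N$ is obtained from $M\times Q$, equivariantly, by collapsing $M\times\{x\}$ to a point for each $x\in F$. If $F\neq\emptyset$, then $M$ is homeomorphic to $S^n$.
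\end{thm}

For $M=S^n$ this is Chen's second theorem. For simply connected $M$ it proves \cite[Conjecture 1.3]{Chen}: unless $M$ is a sphere, a nontrivial action has no global fixed point.

\para{Idea of the proof}
Fix $m\in M$ and let $Q\subset N$ be the fixed set of the stabilizer of $m$. Then $Q$ is a retract of $N$, so duality shows that $N-Q$ is locally acyclic at the points of $F$. But $N-Q$ is the product of $M-\{m\}$ with $Q-F$, so both factors are acyclic, the second in the local sense. Acyclicity of the first factor says that $M$ is a homology sphere. Acyclicity of the second says that $N-F$ has, locally, the cohomology of $M$, and so $F$ is a homology manifold.

Besides standard algebraic topology, Theorem \ref{main} uses only automatic continuity and the orbit classification, which \cite{Chen} also uses. Smith theory and the flat bundle theorem of \cite{CM} are not needed, and the shrinking argument of \cite{CM,Chen} reduces to the compactness of $M\times Q$.

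Several ideas are borrowed. Computing the local Borel--Moore homology of $F$ from its complement is the method of \cite{Chen}. The map $M\times Q\to N$ is a standard device for compact transformation groups, and for $M=S^n$ it appears in the last step of \cite{Chen}; we start from it. The map $N\to Q$ is a singular fibering in the sense of Montgomery and Samelson \cite{MS}, and the cohomology of such maps was studied in \cite{CD,Mah}. Lemma \ref{retract} is a classical consequence of duality, in the spirit of Borsuk's results on complements of retracts.

\para{Notation}
The coefficient ring $L$ is $\ZZ$ or $\FF_p$, and is usually omitted. We write $H^*$ for singular cohomology, $\tH^*$ for its reduced version, and $H^{\BM}_*$ for Borel--Moore homology. We put $d=n+k$.

\section{Proof of Theorem \ref{main}}
Let $G=\Homeo_0(M)$, and write $g\cdot y$ for $\rho(g)(y)$. For a finite set $X\subset M$, let $G_X$ be its setwise stabilizer and $G_X^0$ the identity component of $G_X$. We abbreviate $G_{\{z\}}$ to $G_z$, and write $\Stab(y)$ for the stabilizer of a point $y\in N$. The proof has two ingredients:
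\begin{itemize}
\item a retraction of $N$ onto the fixed set of $G_m$, supplied by the action;
\item a restriction on the complement of a retract, supplied by duality.
\end{itemize}

\para{Admissible covers and stabilizers}

\begin{defn}\label{admissible}
A connected regular cover of $M$ is \emph{admissible} if the action of $G$ on $M$ lifts to an action of $G$ on the cover. A cover is \emph{trivial} if it has one sheet.
\end{defn}

We quote the following. Part (a) is from \cite{Mann}, and part (b) is the orbit classification theorem, stated in terms of stabilizers \cite[Theorems 1.3 and 2.14]{CM}.

\begin{thm}[Mann; Chen--Mann]\label{OCT}
Let $\rho:G\to\Homeo(N)$ be a homomorphism.
\begin{enumerate}
\item[(a)] The action $G\times N\to N$ is continuous.
\item[(b)] For each $y\in N$ there is a finite set $X\subset M$ with $G_X^0\subset\Stab(y)\subset G_X$. The spaces $G/G_X^0$ and $G/\Stab(y)$ are covers of $G/G_X$, the configuration space of $|X|$ points in $M$.
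\end{enumerate}
\end{thm}

From now on the hypotheses of Theorem \ref{main} are in force.

\begin{cor}\label{stab}
Each $G_z$ is connected, and each $y\in N-F$ has $\Stab(y)=G_z$ for some $z\in M$.
\end{cor}
\begin{proof}
The cover $G/G_z^0\to G/G_z=M$ is admissible, hence trivial, so $G_z^0=G_z$. In Theorem \ref{OCT}(b), the manifold $G/\Stab(y)$ has dimension $n|X|$ and injects continuously into $N$, so $|X|\le 1$. If $X$ is empty, then $y\in F$.
\end{proof}

\para{The retraction}
Fix $m\in M$ and put
\[
Q=\Fix(\rho(G_m)),\qquad K=Q-F.
\]
The set $Q$ is compact and contains $F$. Let $G$ act on $M\times Q$ through the first factor.

\begin{prop}\label{model}
The formula $\Phi(g(m),q)=g\cdot q$ defines an equivariant quotient map $\Phi:M\times Q\to N$. It sends $M\times\{x\}$ to $x$ for each $x\in F$, and it maps $M\times K$ homeomorphically onto $N-F$.
\end{prop}
\begin{proof}
The map is well defined because $G_m$ fixes $Q$, and it is clearly equivariant. It is continuous because the action is continuous and $g\mapsto g(m)$ is an open surjection $G\to M$. It sends $M\times\{x\}$ to $x$ for $x\in F$, and $M\times K$ into $N-F$.

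Let $y\in N-F$, with $\Stab(y)=G_z$ and $z=g(m)$. Then $g^{-1}\cdot y\in K$ and $y=\Phi(z,g^{-1}\cdot y)$. If also $y=\Phi(z',q)$, then $G_{z'}\subset\Stab(y)=G_z$. Since $G_{z'}$ fixes no point of $M$ other than $z'$, we get $z'=z$, and then $q=g^{-1}\cdot y$. So $y$ has exactly one preimage.

Thus $\Phi$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. Its restriction over the open set $N-F$ is a bijective quotient map, hence a homeomorphism.
\end{proof}

We identify $N-F$ with $M\times K$, so that $K$ becomes $\{m\}\times K$. The projection $M\times Q\to Q$ descends to a retraction
\[
\pi:N\to Q,\qquad\text{with }\pi^{-1}(x)=\{x\}\text{ for }x\in F.
\]
For an open set $V\subset Q$, put $U=\pi^{-1}(V)$ and $W=V-F$. Then $\pi$ restricts to a proper retraction of $U$ onto $U\cap Q=V$, and
\begin{equation}\label{products}
U-F=M\times W,\qquad U-Q=(M-\{m\})\times W.
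\end{equation}
Since $\pi$ is a closed map, the sets $U$ form a neighborhood basis of a point $x\in F$ as $V$ runs over the neighborhoods of $x$ in $Q$.

\para{Homology manifolds and duality}
For a finite-dimensional locally compact space $A$, let $\mathscr H_i(A)$ be the sheaf whose stalk at $x$ is the direct limit of $H_i^{\BM}(A')$ over the open neighborhoods $A'$ of $x$. The space $A$ is an \emph{$L$-homology manifold of dimension $r$} if $\mathscr H_i(A)=0$ for $i\ne r$ and $\mathscr H_r(A)$ is locally constant with stalk $L$ \cite[Definition V.9.1]{Bredon}.

If $A$ is closed in an $L$-oriented $d$-manifold $U$, Poincar\'e--Alexander duality \cite[Theorem V.9.3]{Bredon} gives isomorphisms
\begin{equation}\label{duality}
H_i^{\BM}(A)\cong H^{d-i}(U,U-A).
\end{equation}
They are compatible with enlarging $A$ and with restricting to open subsets of $U$.

\begin{lem}\label{retract}
If there is a proper retraction $U\to A$, then $H^*(U)\to H^*(U-A)$ is onto.
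\end{lem}
\begin{proof}
The retraction gives a left inverse to $H_*^{\BM}(A)\to H_*^{\BM}(U)$. By \eqref{duality}, the map $H^*(U,U-A)\to H^*(U)$ is therefore injective. Now apply the exact sequence of the pair.
\end{proof}

\begin{lem}\label{homology}
Suppose that $F\neq\emptyset$. Then:
\begin{enumerate}
\item $F$ has empty interior in $N$;
\item $M$ is an $L$-homology sphere;
\item $F$ is an $L$-homology manifold of dimension $k-1$;
\item $F$ has finitely many components.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Regard $\pi$ as a map $N\to N$. If $F$ contained a nonempty open set $O$, then $\pi$ would be the identity on $\pi^{-1}(O)=O$. It would then have mod $2$ degree one and be onto. But $K\neq\emptyset$ since $\rho$ is nontrivial, so $\pi$ misses the nonempty set $(M-\{m\})\times K$.

\smallskip
(2) Fix $x\in F$ and an oriented chart around $x$. Take direct limits over the neighborhoods $V$ of $x$ in $Q$ for which $U$ lies in this chart. Each $W$ is nonempty by (1). Since $N$ is a manifold, $\varinjlim\tH^*(U)=0$. Lemma \ref{retract}, applied to $U\to V$, now gives
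\begin{equation}\label{key}
\varinjlim\tH^*\big((M-\{m\})\times W\big)=\varinjlim\tH^*(U-Q)=0.
\end{equation}
The two projections of $(M-\{m\})\times W$ have sections, so they induce injections on reduced cohomology. These injections commute with shrinking $V$, and direct limits are exact. Hence
\begin{equation}\label{factors}
\tH^*(M-\{m\})=0\qquad\text{and}\qquad\varinjlim\tH^*(W)=0.
\end{equation}
By the first equation, $\tH^*(M)\cong H^*(M,M-\{m\})$, which is $L$ in degree $n$ and zero otherwise.

\smallskip
(3) Since $H^*(M)$ is free of finite rank, the K\"unneth formula gives $H^*(U-F)=H^*(M)\otimes H^*(W)$. By the second equation in \eqref{factors}, the projection $\mathrm{pr}:N-F\to M$ induces an isomorphism $H^*(M)\cong\varinjlim H^*(U-F)$. Duality and the exact sequence of $(U,U-F)$ then give
\[
\mathscr H_i(F)_x\cong\varinjlim H^{d-i}(U,U-F)\cong\varinjlim\tH^{d-i-1}(U-F)\cong\tH^{d-i-1}(M).
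\]
This is $L$ for $i=k-1$ and zero otherwise. If $\mu$ generates $H^n(M)$, the nonzero stalk is generated by the germ of $\delta\,\mathrm{pr}^*\mu\in H^{n+1}(N,N-F)$. This class does not depend on $x$, so it trivializes $\mathscr H_{k-1}(F)$ over each oriented chart.

\smallskip
(4) Take $L=\FF_2$. By Lemma \ref{retract} applied to $N\to Q$, the space $N-Q=(M-\{m\})\times K$ has finite-dimensional cohomology. Hence so do $K$ and $N-F=M\times K$. Therefore $H_0^{\BM}(F)\cong H^d(N,N-F)$ is finite-dimensional. Its dimension bounds the number of pieces in any finite partition of $F$ into nonempty closed sets, and so bounds the number of components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Case (2) is Lemma \ref{homology}. In case (1), Proposition \ref{model} gives $N\cong M\times K$ equivariantly. It remains to recall why the factor $K$ of the manifold $M\times K$ is a homology manifold; this does not require $F=\emptyset$. For a small open ball $B$ around $m$ and a small neighborhood $V$ of $q\in K$, duality and the K\"unneth formula give
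\[
H_i^{\BM}(V)\cong H^{d-i}\big(B\times V,(B-\{m\})\times V\big)\cong H^{k-i}(V).
\]
The sets $B\times V$ form a neighborhood basis of $(m,q)$ in a manifold, so $\varinjlim H^*(V)$ is $L$, generated by $1\in H^0(V)$. Thus $\mathscr H_i(K)=0$ for $i\neq k$, and the class $1$ locally trivializes $\mathscr H_k(K)$.
\end{proof}

\section{Coning off and the sphere}
A pair $(Q,F)$, with $F$ closed in $Q$, is a $k$-dimensional \emph{homology manifold with boundary} if $Q-F$ and $F$ are homology manifolds of dimensions $k$ and $k-1$ and $\mathscr H_*(Q)$ vanishes along $F$. In this section $L=\ZZ$. We need one more observation.

\begin{lem}\label{abelian}
If the admissible covers of $M$ are trivial, then $\pi_1(M)$ is abelian.
\end{lem}
\begin{proof}
Evaluation at $m$ is a fiber bundle $G\to M$ with fiber $G_m$, and $G_m^0$ is path connected \cite[Propositions 2.5 and 2.13]{CM}. By Corollary \ref{stab}, $G_m=G_m^0$. So $\pi_1(M)$ is a quotient of $\pi_1(G)$, which is abelian because $G$ is a topological group.
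\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Proposition \ref{model} describes $N$ as the required quotient of $M\times Q$. We have seen that $K=Q-F$ and $F$ are homology manifolds of dimensions $k$ and $k-1$. For $x\in F$, duality gives
\[
\mathscr H_i(Q)_x\cong\varinjlim H^{d-i}(U,U-Q),
\]
and this vanishes by \eqref{key} and $\varinjlim\tH^*(U)=0$. So $Q$ is a homology manifold with boundary $F$.

Suppose that $F\neq\emptyset$, so that $M$ is a $\ZZ$-homology sphere. If $n=1$, then $M$ is a circle. If $n\geq2$, Lemma \ref{abelian} gives $\pi_1(M)=H_1(M;\ZZ)=0$, so $M$ is a homotopy sphere. By the topological Poincar\'e conjecture \cite{Newman,Freedman,MT}, it is homeomorphic to $S^n$.
\end{proof}

\end{document}
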